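\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Parallel Geodesics and Gap Rigidity]{Parallel Geodesics and Gap Rigidity in Semi-Riemannian Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the gap theorem of Andersson and Howard: a
geodesically complete semi-Riemannian manifold of dimension at least three,
whose curvature tensor has one sign and which has a flat end with finite
fundamental group, is isometric to $\R^n_k$. A single family of parallel
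geodesics is sent through the curved region, and its velocity field is shown
to remain parallel. The argument is the same for every index and for both
signs of the curvature. It uses no induction on the dimension and no earlier
comparison or rigidity theorem.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

The gap theorems of Riemannian geometry say that Euclidean space cannot be
altered in a bounded region so as to create sectional curvature of one sign
only. For an indefinite metric the sign of the sectional curvature is too
restrictive to be a useful hypothesis. Andersson and Howard~\cite{AH} found
that the gap phenomenon persists in every index if the sign condition is
placed on the numerator of the sectional curvature instead.

\begin{definition}\label{def:bound}
A semi-Riemannian manifold satisfies $R\ge0$ if $\la R(X,Y)Y,X\ra\ge0$ for
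every pair of tangent vectors $X,Y$ at a common point. The condition $R\le0$
is defined by the opposite inequality.
\end{definition}

The purpose of this paper is to give a simpler proof of their main result
\cite[Theorem~1.2]{AH}. We write $(\R^n_k,g_0)$ for $\R^n$ with its standard
flat metric of index~$k$.

\begin{thm}[Andersson--Howard]\label{thm:main}
Suppose that $(M,g)$ is a connected, geodesically complete semi-Riemannian
manifold of index $k$ and dimension $n\ge3$, and that $R\ge0$ or $R\le0$.
If some end of $M$ is flat and has finite fundamental group, then $(M,g)$ is
isometric to $(\R^n_k,g_0)$.
\end{thm}

The idea is as follows. The end yields a local isometry into $M$ from the
exterior of a ball in $\R^n_k$. Take a family of parallel lines aimed at the
ball, continue them as geodesics of $M$, and let $T$ be their velocity field.
Consider the smallest round cylinder, with a given axis parallel to the lines,
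outside which the family is undisturbed. Geodesics just inside this cylinder
come back to the flat region without focusing, and the sign of the curvature
makes $\nabla T$ semi-definite along them. Where they come back, draw a short
chord of the cylinder. The component of $T$ along the chord is monotone and
has the same value at both ends, so it is constant. This forces $\nabla T=0$,
first at the exit and then all along the geodesics. Hence they too are
undisturbed, and the cylinder was not the smallest.

\subsection{Background}
The Riemannian gap theorems go back to Greene and Wu~\cite{GW} and
Gromov~\cite[\S5]{BGS}; see also Kasue and Sugahara~\cite{KS}. Two earlier
arguments are closest to ours.

\begin{itemize}
\item {\bf Arbitrary index.} The only earlier proof of Theorem~\ref{thm:main}
that we know is the original one~\cite{AH}. It uses a Riccati comparison
theorem and the Gauss equation to transfer the curvature inequality to
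parallel hypersurfaces. These are shown to be flat by induction on the
dimension. The induction starts from a Gauss--Bonnet argument for surfaces,
and it quotes \cite{GW} and~\cite{KS} when the induced metric is definite. The
hypersurfaces are then tilted to recover the remaining components of the
curvature. The end is handled by a classification of ends of constant
curvature.

\item {\bf Riemannian metrics.} Panov and Petrunin~\cite{PP} prove that the
flat region is two-convex: if it contains three faces of a tetrahedron, it
contains the solid tetrahedron. Their key lemma, which they attribute to
Buyalo for non-positive curvature, is proved by triangle comparison and the
Rauch theorem, with a separate argument for each sign. It relies on the
Riemannian distance.
\end{itemize}

From \cite{AH} we keep the outer plan: develop the end, extend the resulting
local isometry by the normal exponential map of a hyperplane, and remove a
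finite deck group by finding a fixed point. Lemma~\ref{lem:comp} is a special
case of the comparison theorem \cite[Theorem~3.2]{AH}; we prove it in a few
lines by the linearization of Eschenburg and Heintze~\cite{EH}. Pushing
flatness inward across convex hypersurfaces is a familiar device in the
Riemannian case (cf.~\cite{PP,GS}), and producing a parallel field from the
equality case of a comparison is familiar from the splitting
theorem~\cite{CG}. What we believe to be new is the chord argument of
Section~\ref{sec:rigid}. It replaces the induction, the Gauss equation, the
two dimensional case, the tilting, and the appeal to \cite{GW,KS}. The results
of \cite{AH} on unbounded exceptional sets and on models of non-zero curvature
are not needed for Theorem~\ref{thm:main} and are not treated here.

\subsection{Overview of this paper}
Section~\ref{sec:prelim} fixes conventions and lists the textbook facts that
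are used. Section~\ref{sec:comp} proves the comparison lemma.
Section~\ref{sec:rigid} contains the main step, the extension of a local
isometry across a compact set. Section~\ref{sec:ends} obtains such a local
isometry from a flat end and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Formulas}
Manifolds and metrics are smooth. The Levi-Civita connection is $\nabla$, and
$R(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]}$. Norms $|\cdot|$ and
balls in a coordinate space are always Euclidean, whatever the index.

Call a vector field $T$ \emph{geodesic} if $\nabla_TT=0$. For such a field put
$A=\nabla T$, that is, $AX=\nabla_XT$. Then
\[
R(X,T)T=-\nabla_T(AX)-A(AX-\nabla_TX)=-(\nabla_TA)X-A^2X .
\]
With a prime denoting $\nabla_T$, this is the Riccati equation
\begin{equation}\label{eq:riccati}
A'=-A^2-R(\,\cdot\,,T)T .
\end{equation}

\subsection{Local Isometries and Ends}
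A local isometry is understood to be between manifolds of equal dimension. We
use three standard facts.
\begin{enumerate}
\item[(F1)] Two local isometries from a connected manifold that agree on a
non-empty open set are equal \cite[Proposition~3.62]{ON}.
\item[(F2)] Let $f:N\to N'$ be a local isometry, with $N$ non-empty and $N'$
connected. If every geodesic $c:[0,1]\to N'$ lifts through $f$ from every point
over $c(0)$, then $f$ is a covering map \cite[Theorem~7.28]{ON}. This applies
in particular when $N$ is geodesically complete.
\item[(F3)] A simply connected flat manifold of dimension $n$ and index $k$
admits a local isometry into $\R^n_k$. (Its components are primitives of the
closed one-forms in a parallel orthonormal coframe.)
\end{enumerate}

By an \emph{end} of $M$ we mean a connected open set $E\subset M$ with compact
boundary and non-compact closure. In \cite{AH} the fundamental group of an end
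is computed after deleting a suitable large compact set. What remains is again
an end in our sense. Under either convention, then, the hypothesis of
Theorem~\ref{thm:main} provides a flat open set $E$ of this kind whose
ordinary fundamental group is finite. Nothing more will be used.

\section{A Basic Comparison Result}\label{sec:comp}

\begin{lemma}\label{lem:comp}
Let $T$ be a geodesic vector field on a semi-Riemannian manifold with
$\e R\ge0$, where $\e=\pm1$. Let $A(t)$, $0\le t\le L$, be the value of
$\nabla T$ along an integral curve of $T$, and assume $A(0)=0$. Then:
\begin{enumerate}
\item each $A(t)$ is self-adjoint, and $\e\la A(t)X,X\ra\le0$ for all $X$;
\item if $A(L)=0$, then $A(t)=0$ for all $t\in[0,L]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $R(\,\cdot\,,T)T$ is self-adjoint, so the adjoint $A^*$ also
solves \eqref{eq:riccati} with initial value $0$. By uniqueness $A^*=A$.

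Let $X$ solve the linear equation $X'=\frac12AX$ along the curve. By
\eqref{eq:riccati},
\[
\la AX,X\ra'=\la A'X,X\ra+\la AX,AX\ra=-\la R(X,T)T,X\ra .
\]
Thus $\e\la AX,X\ra$ starts at $0$ and is non-increasing. The value of $X$ at
any one time can be prescribed freely, so (1) follows. If $A(L)=0$, this
monotone function vanishes at both ends of $[0,L]$, and hence throughout. The
quadratic form of the self-adjoint map $A(t)$ is then zero, which gives~(2).
\end{proof}

\section{Rigidity in Flat Space}\label{sec:rigid}

\begin{thm}\label{thm:extend}
Let $(M,g)$ be geodesically complete, of dimension $n\ge3$, with $R\ge0$ or
$R\le0$. If $B\subset\R^n_k$ is compact and has connected complement, then
every local isometry $\phi:\R^n_k\setminus B\to M$ is the restriction of a
local isometry $\Phi:\R^n_k\to M$.
\end{thm}

\begin{proof}
Write points of $\R^n_k$ as $(y,t)\in\R^{n-1}\times\R$, and let
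$T=\partial_t$. After a translation we have $B\subset\{0<t<b\}$ for some
$b>0$. By completeness there is a smooth map $\Phi:\R^n\to M$ given by
\[
\Phi(y,t)=\exp_{\phi(y,0)}(t\,\phi_*T).
\]
Local isometries preserve geodesics, so $\Phi(y,t)=\phi(y,t)$ whenever the
segment from $(y,0)$ to $(y,t)$ misses $B$. In particular $\Phi=\phi$ on a
neighborhood of $\{t\le0\}$. Put $h=\Phi^*g$. It suffices to prove $h=g_0$,
for then $\Phi$ is a local isometry, and it extends $\phi$ by (F1).

Call $y\in\R^{n-1}$ \emph{good} if
\[
h=g_0\ \text{ at all points of }\{y\}\times\R,
\qquad\text{and}\qquad
\Phi(y,t)=\phi(y,t)\ \text{ for all }t\ge b .
\]
Otherwise call it \emph{bad}. The good points form a closed set, which
contains every $y$ with $|y|$ large. Suppose that there are bad points. Choose
$y_0$ of greatest norm in the closure of the bad set, and let $r=|y_0|$. Then
every $y$ with $|y|\ge r$ is good. We obtain a contradiction by showing that
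all $y$ near $y_0$ are good.

\smallskip
\noindent\emph{Step 1: $\nabla T$ is semi-definite.}
Since $y_0$ is good, there is an open ball $V$ about $y_0$ such that $h$ is
non-degenerate on $V\times(-1,b+2)$. On this set $h$ is a metric, and $\Phi$ is
a local isometry from $h$ to $g$. Hence $h$ satisfies the same curvature
inequality as $g$, and $T$ is a geodesic field for $h$. Let $\nabla$ now be the
connection of $h$, and let $A=\nabla T$. Near $t=0$ we have $h=g_0$ and so
$A=0$. By Lemma~\ref{lem:comp}(1), on $V\times[0,b+2)$ the map $A$ is
self-adjoint and the form $h(AX,X)$ has one fixed sign.

\smallskip
\noindent\emph{Step 2: $A=0$ near the point $x_0=(y_0,b+1)$.}
Choose an open neighborhood $U'\subset V\times(b,b+2)$ of $x_0$ on which $\Phi$
is injective. As $\phi(x_0)=\Phi(x_0)$, the map
\[
\psi=(\Phi|_{U'})^{-1}\circ\phi
\]
is defined on an open ball $U\subset U'$ about $x_0$. It fixes $x_0$ and
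satisfies $\psi^*h=g_0$. On the open set $U\cap\{|y|>r\}$, which lies over good
points, $\psi$ is the identity and $h=g_0$.

Since $n-1\ge2$, there is a short non-zero $u\in\R^{n-1}$ that is
perpendicular to $y_0$ in the Euclidean sense. Let $w_0=(u,0)$. For
$(x,w)=(x_0,w_0)$ the segment $x+sw$, $-1\le s\le1$, lies in $U$ and has both
ends in $\{|y|>r\}$. The same is therefore true for all $(x,w)$ near
$(x_0,w_0)$. For such a pair, $c(s)=\psi(x+sw)$ is a geodesic of $h$ which
equals $x+sw$ near $s=\pm1$. So the function $f(s)=h(T,\dot c(s))$ satisfies
\[
f(-1)=g_0(T,w)=f(1),\qquad \frac{df}{ds}=h(A\dot c,\dot c).
\]
By Step~1 it is monotone, and hence it is constant. Taking $s=0$ gives
$h(A\psi_*w,\psi_*w)=0$ at $\psi(x)$. Now fix $x$ and vary $w$. The quadratic
form of the self-adjoint map $A$ at $\psi(x)$ vanishes on an open set of
vectors, so $A=0$ at $\psi(x)$. These points fill a neighborhood of $x_0$.

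\smallskip
\noindent\emph{Step 3: all $y$ near $y_0$ are good.}
Shrink the ball $V$ so that $A=0$ on $V\times\{b+1\}$. By
Lemma~\ref{lem:comp}(2), $A=0$ on $V\times[0,b+1]$. On that set the coordinate
components of $h$ satisfy
\[
\partial_t h_{ij}=h(A\partial_i,\partial_j)+h(\partial_i,A\partial_j)=0 .
\]
Since $h=g_0$ for $t\le0$, we get $h=g_0$ on $V\times(-\infty,b+1]$. Thus
$\Phi$ and $\phi$ are both local isometries from $(V\times(b,b+1),g_0)$ to $M$.
They agree where $|y|>r$, so by (F1) they agree on all of $V\times(b,b+1)$.
Both send the rays $\{y\}\times[b,\infty)$ to geodesics, so they agree on
$V\times[b,\infty)$. This also gives $h=g_0$ on $V\times(b,\infty)$. Hence
every point of $V$ is good, contrary to the choice of~$y_0$.
\end{proof}

\section{Application to Flat Ends}\label{sec:ends}

\subsection{Structure of Flat Ends}
The following is all that we need to know about the end. As in
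\cite[\S6.1]{AH}, the point is that the developing map is a covering far out.

\begin{prop}\label{prop:end}
Let $(M,g)$ be geodesically complete, of index $k$ and dimension $n\ge3$, and
let $E$ be a flat end with $\pi_1(E)$ finite. Then there are a closed ball
$B\subset\R^n_k$ and a local isometry $\phi:\R^n_k\setminus B\to M$ whose
fibers are finite.
\end{prop}

\begin{proof}
Let $\pi:\widetilde E\to E$ be the universal covering, and let
$D:\widetilde E\to\R^n_k$ be a local isometry given by (F3). Let $N$ be the
open set obtained by removing from $E$ a compact neighborhood of $\partial E$.
The closure of $N$ in $M$ is non-compact and lies in $E$, and $\partial N$ is
compact. Put $\widetilde N=\pi^{-1}(N)$ and $Z=\pi^{-1}(\partial N)$. As $\pi$
has finitely many sheets, $Z$ is compact. Choose a closed ball $B$ containing
$D(Z)$, and consider the open set
\[
W=\{x\in\widetilde N: D(x)\notin B\}.
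\]

For $x\in\widetilde E$ and $w\in\R^n$, let $\gamma_{x,w}:\R\to M$ be the
geodesic with initial velocity $\pi_*(D_{*x})^{-1}w$. If $x\in\widetilde N$,
this geodesic stays in $N$ unless and until it meets $\partial N\subset E$. Up
to and including that time it lifts through $\pi$ from $x$, and $D$ maps the
lift to the line $s\mapsto D(x)+sw$. Therefore:
\begin{itemize}
\item[($*$)] If $x\in\widetilde N$, any segment starting at $D(x)$ lifts
through $D$ from $x$, either completely and within $\widetilde N$, or as far
as a point of $Z$.
\end{itemize}

We first check that $W\ne\emptyset$. Fix $e\in\R^n$ with $|e|$ greater than the
diameter of $B$. The set
\[
C=\{\gamma_{z,-e}(s): z\in Z,\ 0\le s\le1\}\subset M
\]
is compact, so there is an $x\in\widetilde N$ with $\pi(x)\notin C$. Lift the
segment from $D(x)$ to $D(x)+e$, starting at $x$. If the lift reached $Z$,
running it backwards would show $\pi(x)\in C$. So by ($*$) the whole segment
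lifts to $\widetilde N$. One of its ends is outside $B$, and thus
$W\ne\emptyset$.

A segment in $\R^n_k\setminus B$ misses $D(Z)$. By ($*$) it lifts completely to
$W$ from every point of $W$ over its initial point. So
$D:W\to\R^n_k\setminus B$ is a covering, by (F2). Since $n\ge3$ the base is
simply connected, and the covering has a section $\sigma$. The local isometry
$\phi=\pi\circ\sigma$ has finite fibers, because $\sigma$ is injective and
$\pi$ has finitely many sheets.
\end{proof}

\subsection{The Rigidity Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $B$ and $\phi$ from Proposition~\ref{prop:end}. By
Theorem~\ref{thm:extend}, $\phi$ extends to a local isometry
$\Phi:\R^n_k\to M$. By (F2) this is a covering, and so it is the universal
covering of $M$. A fiber of $\Phi$ is closed and discrete, so it has finitely
many points in $B$. It has finitely many outside $B$ as well, since
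$\Phi=\phi$ there. The deck group is therefore a finite group of isometries of
$\R^n_k$. Such isometries are affine, so the group fixes the barycenter of an
orbit. A deck group acts freely, so it is trivial, and $\Phi$ is an isometry.
\end{proof}

\end{document}
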